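\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
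\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Herglotz Operators and Scattering]{Operator-Valued Herglotz Functions and Scattering Theory at Almost Every Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the family $H_\alpha=H_0+\alpha KK^*$, where $H_0$ is self-adjoint and $K$ is an arbitrary bounded operator, and the analogous family of self-adjoint extensions of a symmetric operator. No compactness or smoothness is assumed. We find the largest subspaces on which the wave operators of the family exist as limits in measure with respect to the coupling constants. Their spectral multiplicity and the scattering matrix are computed from the boundary values $S(\lambda)$ of the Cayley transform of the associated Herglotz operator. The family is asymptotically complete as $t\to+\infty$ if and only if almost every $S(\lambda)$ is the orthogonal sum of a singular unitary operator and a strongly stable contraction. We also give necessary and sufficient conditions for purely absolutely continuous, purely singular, and pure point spectrum. Finally, we prove that the ordinary wave operators exist at almost every coupling if $\|K^*e^{-itH_0}f\|^2\log(2+|t|)$ is integrable for a dense set of $f$, and that the logarithm is optimal.
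\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The aim of this paper is to determine what the boundary values of an operator-valued Herglotz function say about scattering for the self-adjoint operators attached to it, when the perturbation has infinite rank and obeys no smallness condition.

Let $H_0$ be self-adjoint in $\cH$, let $K\in\cB(\cK,\cH)$, and put
\begin{equation}\label{1.1}
H_\alpha=H_0+\alpha KK^*,\quad \alpha\in\bbR,\qquad M(z)=K^*(H_0-z)^{-1}K,\quad z\in\bbC_+.
\end{equation}
Then $M$ is a Herglotz operator, that is, $M$ is analytic and $\Im M(z)\ge0$. If $\dim\cK<\infty$, the theory of Aronszajn \cite{Ar57} and Donoghue \cite{Do65}, in the matrix form of \cite{GT00}, describes the spectra of all $H_\alpha$ in terms of $M(\lambda+i0)$. In particular, if $K\cK$ is generating, their absolutely continuous parts all have multiplicity $\rank\Im M(\lambda+i0)$. Gesztesy, Kalton, Makarov, and Tsekanovskii \cite{GKMT01} carried the models and the linear fractional transformations behind this theory over to $\dim\cK=\infty$. The spectral conclusions do not carry over. The limit $M(\lambda+i0)$ need not exist, and by the Weyl--von Neumann theorem a compact perturbation can destroy the absolutely continuous spectrum.

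The known substitutes give sufficient conditions for stability. The main ones are the trace class theory and Kato's smooth theory \cite{Ka66} (see \cite{RS79}, \cite{Ya92}), Naboko's approach through the functional model \cite{Na81}, and, for extensions, the results of Malamud and Neidhardt \cite{MN11} and of Behrndt, Malamud, and Neidhardt \cite{BMN17}. Each of them imposes a Schatten class condition or controls $M$ near the real axis. For arbitrary bounded $K$, Liaw, Saksman, and Treil \cite{LST26} recently proved that the mutual singularity of singular parts survives for almost every $\alpha$. We show that for almost every coupling there is also a scattering theory for arbitrary $K$, with conditions that are necessary and sufficient. It is expressed through the Livsic function
\begin{equation}\label{1.2}
S(z)=(M(z)-i)(M(z)+i)^{-1},\quad z\in\bbC_+.
\end{equation}
This function is contractive, so it always has strong boundary values $S(\lambda)$ for a.e.\ $\lambda\in\bbR$.

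In Section~\ref{s2} we construct subspaces $\cH_\pm(\alpha)$ which reduce $H_\alpha$. They have the property that
\begin{equation}\label{1.3}
e^{itH_\alpha}e^{-itH_\beta}g(\beta)
\end{equation}
converges as $t\to\pm\infty$, in measure with respect to $(\alpha,\beta)$, precisely when $g(\beta)\in\cH_\pm(\beta)$ for a.e.\ $\beta$. We also prove a zero-one law: a wave operator which exists for a set of couplings of positive measure exists, in measure, on the whole line. Here and in Section~\ref{s3} self-adjoint extensions are treated together with \eqref{1.1}.

Section~\ref{s3} contains the main result. Suppose that $K\cK$ is generating. For a.e.\ $\alpha$ the parts of $H_\alpha$ in $\cH_+(\alpha)$ and $\cH_-(\alpha)$ are absolutely continuous, with multiplicities
\begin{equation}\label{1.4}
d_+(\lambda)=\rank(I-S(\lambda)^*S(\lambda)),\qquad d_-(\lambda)=\rank(I-S(\lambda)S(\lambda)^*).
\end{equation}
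The scattering matrix at energy $\lambda$, as a function of the coupling, is the characteristic function of the contraction $S(\lambda)^*$. Theorem~\ref{t3.5} then states that
\begin{quote}
\emph{$\cH_+(\alpha)=\cH_{ac}(H_\alpha)$ for a.e.\ $\alpha$ if and only if, for a.e.\ $\lambda$, the operator $S(\lambda)$ is the orthogonal sum of a unitary operator with singular spectrum and a contraction whose powers tend strongly to zero.}
\end{quote}
For $t\to-\infty$ one replaces $S(\lambda)$ by $S(\lambda)^*$. The same method gives criteria for the spectral types, including a Simon--Wolff criterion of arbitrary rank.

In Section~\ref{s4} we compare the family with a fixed free operator. Let $L=L^*\in\cB(\cK)$. If
\begin{equation}\label{1.5}
\int_0^\infty\|K^*e^{-itH_0}f\|^2\,dt<\infty
\end{equation}
for a dense set of $f\in\cH_{ac}(H_0)$, then for a.e.\ $\alpha$ the operator $H_0+K(L+\alpha)K^*$ contains a copy of the absolutely continuous part of $H_0$. If \eqref{1.5} holds with the weight $\log(2+t)$, the wave operator exists for a.e.\ $\alpha$ as an ordinary strong limit. No weight which is $o(\log t)$ suffices. By comparison, Cook's method \cite{Co57}, \cite{Si77} needs integrability of a first power, and Kato's method needs \eqref{1.5} for the perturbed evolution as well.

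Section~\ref{s5} treats Schr\"odinger operators and gives examples. Our results have three restrictions: the general limits are taken in measure, a null set of couplings is omitted, and the direction $KK^*$ is sign-definite. Theorem~\ref{t4.6} and Examples~\ref{e5.4} and~\ref{e5.5} show that none of them can be dropped.

We close with our notation. Hilbert spaces are complex and separable, and scalar products are linear in the second argument. We write $\bbC_\pm$ for the open half-planes, $\bbD$ and $\bbT$ for the unit disk and circle, $\cB(\cK,\cH)$ for the bounded operators from $\cK$ to $\cH$, $\bigvee$ for the closed linear span, and $\chi_B$ for the indicator function of a set $B$. The spectral measure of $H_\alpha$ is $E_\alpha$, and $P_{ac}(\alpha)$, $P_s(\alpha)$ project onto its absolutely continuous and singular subspaces. The term ``a.e.'' refers to Lebesgue measure. Convergence in measure refers to $\nu$ or $\nu\times\nu$, where
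\begin{equation}\label{1.6}
d\nu(\alpha)=\frac{d\alpha}{\pi(1+\alpha^2)}.\qquad\text{We also set}\qquad \zeta=\zeta(\alpha)=\frac{1-i\alpha}{1+i\alpha}.
\end{equation}
The function $\zeta$ maps $\bbC_-$ onto $\bbD$ and $\bbR$ onto $\bbT\setminus\{-1\}$, and it carries $\nu$ to normalized Lebesgue measure.

\section{Construction of the Asymptotic Hilbert Spaces}\label{s2}

The following assumption covers the two situations considered in \cite{GKMT01}.

\begin{hypothesis}\label{h2.1}
Let $H_0$ be self-adjoint in $\cH$ and assume one of the following, where $z\in\bbC\setminus\bbR$.

\noindent{\rm (P)} $K\in\cB(\cK,\cH)$, $H_\alpha=H_0+\alpha KK^*$, $\gamma(z)=(H_0-z)^{-1}K$, and $M(z)=K^*\gamma(z)$.

\noindent{\rm (E)} $H_0$ extends a densely defined closed symmetric operator $\dot H$, $P$ is the orthogonal projection onto $\cK=\ker(\dot H^*-i)$,
\[
\gamma(z)=(H_0-i)(H_0-z)^{-1}\big|_\cK,\qquad M(z)=P(zH_0+I)(H_0-z)^{-1}\big|_\cK,
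\]
and $H_\alpha$ is the self-adjoint extension of $\dot H$ given by
\[
(H_\alpha+i)(H_\alpha-i)^{-1}=(I-P+\zeta(\alpha)P)(H_0+i)(H_0-i)^{-1}.
\]
\end{hypothesis}

In both cases $M(\bar z)=M(z)^*$, the operator $I+\alpha M(z)$ is boundedly invertible for real $\alpha$, and
\begin{align}
&M(z)-M(z')^*=(z-\ol{z'})\gamma(z')^*\gamma(z),\label{2.1}\\
&(H_\alpha-z)^{-1}=(H_0-z)^{-1}-\alpha\gamma(z)(I+\alpha M(z))^{-1}\gamma(\bar z)^*.\label{2.2}
\end{align}
Formula \eqref{2.2} is the resolvent equation in case (P) and Krein's formula in case (E) (\cite{GKMT01}, Sects.~3 and~4). Applying it to $\gamma(i)$ and using \eqref{2.1} one obtains
\begin{equation}\label{2.3}
\gamma_\alpha(z):=\gamma(z)(I+\alpha M(z))^{-1}=(H_\alpha-i)(H_\alpha-z)^{-1}\gamma_\alpha(i).
\end{equation}
In case (P) this is $(H_\alpha-z)^{-1}K$.

We treat all couplings at once by means of
\begin{equation}\label{2.4}
\fH=L^2(\bbR,\cH;d\nu)=\bigoplus_{n\in\bbZ}\zeta^n\cH,\qquad \bH=\int_\bbR^\oplus H_\alpha\,d\nu(\alpha).
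\end{equation}
Here $\cH$ is identified with the constant functions. Scalar functions of $\alpha$ act on $\fH$ by multiplication, and they commute with $\bH$. Let $\fH_n=\bigoplus_{k\ge n}\zeta^k\cH$, so that $\fH_0$ is the Hardy space. Let $\Pi g=\int g\,d\nu$ be the orthogonal projection onto $\cH$. The projection
\begin{equation}\label{2.5}
\Pi(t)=e^{it\bH}\Pi e^{-it\bH}
\end{equation}
is the integral operator with kernel $e^{itH_\alpha}e^{-itH_\beta}$. The basic observation is that it is the difference of two monotone families of projections.

\begin{lemma}\label{l2.2}
Assume Hypothesis~\ref{h2.1} and define
\[
\fM_+=\bigvee_{t\in\bbR}e^{it\bH}\fH_0,\qquad \fM_-=\bigvee_{t\in\bbR}e^{it\bH}\fH_1^\perp .
\]
As $t\to\pm\infty$, $\Pi(t)$ converges strongly to the orthogonal projection $\Pi_\pm$ onto $\cE_\pm$, where
\begin{equation}\label{2.6}
\cE_+=\fM_+\ominus\zeta\fM_+,\qquad \cE_-=\fM_-\ominus\bar\zeta\fM_-.
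\end{equation}
The spaces $\cE_\pm$ reduce $\bH$.
\end{lemma}

\begin{proof}
Fix $z\in\bbC_+$. In case (P), $(H_0+\alpha KK^*-z)^{-1}$ exists and has norm at most $1/\Im z$ whenever $\Im\alpha\le0$. In case (E), \eqref{2.1} gives $\Im M(z)\ge cI$ with $c>0$, and hence $\|\alpha(I+\alpha M(z))^{-1}\|\le1/c$ for $\Im\alpha\le0$. In either case $(H_\alpha-z)^{-1}$ is the boundary value of a bounded analytic function of $\zeta\in\bbD$. Therefore $(\bH-z)^{-1}\fH_n\subseteq\fH_n$. For $t>0$ the operator $e^{-it\bH}$ is the strong limit of $(I+it\bH/m)^{-m}$, so it also leaves $\fH_n$ invariant.

Consequently the projection $\Pi_n(t)$ onto $e^{it\bH}\fH_n$ is nondecreasing in $t\in\bbR$. As $t\to+\infty$ it converges strongly to the projection onto $\zeta^n\fM_+$. As $t\to-\infty$, $I-\Pi_{n+1}(t)$ converges strongly to the projection onto $\zeta^n\fM_-$. It remains to note that $\Pi(t)=\Pi_0(t)-\Pi_1(t)$ and that all the spaces $\zeta^n\fM_\pm$ reduce $\bH$.
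\end{proof}

We call $\cE_\pm$ the asymptotic Hilbert spaces and denote by $H^\pm$ the part of $\bH$ in $\cE_\pm$.

\begin{theorem}\label{t2.3}
Assume Hypothesis~\ref{h2.1}. For $\alpha$ outside a null set there are isometries $\Phi_\pm(\alpha):\cE_\pm\to\cH$ such that $\Phi_\pm(\alpha)r=r(\alpha)$ a.e.\ for each $r\in\cE_\pm$. Put
\begin{equation}\label{2.7}
\cH_\pm(\alpha)=\ran\Phi_\pm(\alpha),\qquad W_\pm(\alpha,\beta)=\Phi_\pm(\alpha)\Phi_\pm(\beta)^*.
\end{equation}
{\rm (i)} For a.e.\ $\alpha$, $e^{itH_\alpha}\Phi_\pm(\alpha)=\Phi_\pm(\alpha)e^{itH^\pm}$ for all $t$. Thus $\cH_\pm(\alpha)$ reduces $H_\alpha$, and the corresponding part of $H_\alpha$ is unitarily equivalent to $H^\pm$.

\noindent{\rm (ii)} Let $g\in\fH$ and let $G\subseteq\bbR^2$ be measurable. If
\begin{equation}\label{2.8}
g(\beta)\in\cH_\pm(\beta)\ \text{ for a.e. }(\alpha,\beta)\in G,
\end{equation}
then $e^{itH_\alpha}e^{-itH_\beta}g(\beta)$ converges to $W_\pm(\alpha,\beta)g(\beta)$ in measure on $G$ as $t\to\pm\infty$. Conversely, if it converges in measure on $G$ along some sequence $t_k\to\pm\infty$, then \eqref{2.8} holds.

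\noindent{\rm (iii)} Every sequence $t_k\to\pm\infty$ has a subsequence along which, for all $\alpha,\beta$ outside one null set, $e^{it_kH_\alpha}e^{-it_kH_\beta}$ converges strongly on $\cH_\pm(\beta)$ to $W_\pm(\alpha,\beta)$.
\end{theorem}

\begin{proof}
For $\varphi\in L^\infty(\bbR)$ one has $\Pi\varphi\Pi=(\int\varphi\,d\nu)\Pi$. The same identity then holds for $\Pi(t)$, and in the limit for $\Pi_\pm$. It says that
\[
(r(\alpha),r'(\alpha))_\cH=(r,r')_\fH\ \text{ a.e.},\qquad r,r'\in\cE_\pm.
\]
Choose an orthonormal basis $\{r_j\}$ of $\cE_\pm$ and set $\Phi_\pm(\alpha)r_j=r_j(\alpha)$. Off a null set this defines an isometry, and $\Phi_\pm(\alpha)r=r(\alpha)$ a.e.\ for each $r$. Off a further null set, the identity in (i) holds on every $r_j$ for all rational $t$. This proves (i).

The adjoint of the inclusion $\cE_\pm\subseteq\fH$ maps $g$ to $\int\Phi_\pm(\beta)^*g(\beta)\,d\nu(\beta)$. Hence $\Pi_\pm$ has kernel $W_\pm(\alpha,\beta)$. Write $F_t=e^{itH_\alpha}e^{-itH_\beta}g(\beta)$ and $F=W_\pm(\alpha,\beta)g(\beta)$. For $h\in\fH$ and $\varphi\in L^\infty(\bbR)$, Lemma~\ref{l2.2} gives
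\[
\iint\varphi(\beta)(h(\alpha),F_t)\,d\nu\,d\nu=(h,\Pi(t)\varphi g)\longrightarrow(h,\Pi_\pm\varphi g)=\iint\varphi(\beta)(h(\alpha),F)\,d\nu\,d\nu .
\]
Since $\|F_t\|_\cH=\|g(\beta)\|_\cH$, it follows that $F_t\to F$ weakly in $L^2(G,\cH;d\nu\,d\nu)$. For the same reason, convergence of $F_t$ in measure on $G$ is equivalent to norm convergence in this space. Norm convergence holds, along a sequence or altogether, exactly when $F$ has the same norm as the $F_t$. Since $\|F\|_\cH=\|\Phi_\pm(\beta)^*g(\beta)\|$, this is \eqref{2.8}.

Finally, $e^{-it\bH}r_j-\Pi e^{-it\bH}r_j\to0$ in $\fH$, and the second term is a constant function. Along a diagonal subsequence the convergence holds a.e.\ for all $j$. Then $e^{-it_kH_\alpha}r_j(\alpha)-e^{-it_kH_\beta}r_j(\beta)\to0$, which is (iii).
\end{proof}

The zero-one law holds for any comparison dynamics. In the next statement one may take $u(t)=e^{-itH_0}f$, or a modified free evolution.

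\begin{theorem}\label{t2.4}
Assume Hypothesis~\ref{h2.1} and let $u:\bbR\to\cH$ be arbitrary. If $e^{itH_\alpha}u(t)$ converges in measure on a set $B$ of positive measure as $t\to\pm\infty$, then it converges in $\fH$, and the limit belongs to $\cE_\pm$.
\end{theorem}

\begin{proof}
The hypothesis forces $\|u(t)\|$ to converge. Hence $\chi_Be^{it\bH}u(t)$ converges in $\fH$, say to $h$. Since $\Pi\chi_Bu(t)=\nu(B)u(t)$,
\[
e^{it\bH}u(t)=\nu(B)^{-1}\Pi(t)\chi_Be^{it\bH}u(t)\longrightarrow\nu(B)^{-1}\Pi_\pm h.\qedhere
\]
\end{proof}

Averaging over a Cauchy distributed coupling goes back to Lloyd \cite{Ll69}. The passage from a wandering subspace to a field of isometries is the one in the Beurling--Lax--Halmos theorem \cite{Ha61}. Analyticity in a parameter was used to study the long-time behavior of evolution equations at typical parameter values by Denisov \cite{De09}.

\section{On Boundary Values and Asymptotic Completeness}\label{s3}

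We now express the objects of Section~\ref{s2} through the function $S$ in \eqref{1.2}.

\begin{hypothesis}\label{h3.1}
In addition to Hypothesis~\ref{h2.1}, assume $\cH=\bigvee_{z\in\bbC\setminus\bbR}\gamma(z)\cK$ and, in case {\rm (P)}, $\ker K=\{0\}$.
\end{hypothesis}

No generality is lost. By \eqref{2.2}, the orthogonal complement of this span reduces all $H_\alpha$, and they coincide on it. Also, $K$ may be restricted to $(\ker K)^\perp$.

We need the following facts about a contraction $T$ (\cite{SF70}, Theorems~I.3.2 and~II.6.4, Proposition~II.6.7). It is the orthogonal sum of a unitary and a completely nonunitary part. There is a unique positive operator measure $F$ on $\bbT$ with $\int\omega^n\,dF(\omega)=T^n$ for $n\ge0$. On the unitary part $F$ is the spectral measure, and on the other part $F$ is absolutely continuous. If $T$ is completely nonunitary and its spectrum meets $\bbT$ in a null set, then $T^n\to0$ and $T^{*n}\to0$ strongly.

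Let $D_+(\lambda)=(I-S(\lambda)^*S(\lambda))^{1/2}$ and $D_-(\lambda)=(I-S(\lambda)S(\lambda)^*)^{1/2}$. Denote by $\bS$ and $\bD_\pm$ the operators of multiplication by $S(\lambda)$ and $D_\pm(\lambda)$ in $L^2(\bbR,\cK;d\lambda)$, and by $\bE$ the spectral measure of $\bH$.

\begin{lemma}\label{l3.2}
Assume Hypothesis~\ref{h3.1}. There is an isometry $X:L^2(\bbR,\cK;d\lambda)\to\fH$ such that, for nonreal $z$, $\xi\in\cK$, and Borel sets $\Lambda\subseteq\bbR$,
\begin{align}
&\big(X((\,\cdot-z)^{-1}\xi)\big)(\alpha)=\pi^{1/2}(1+i\alpha)\gamma_\alpha(z)\xi,\qquad X\chi_\Lambda=\bE(\Lambda)X,\label{3.1}\\
&X^*\bar\zeta^{\,n}X=\bS^n,\qquad n\ge0.\label{3.2}
\end{align}
Its range $\fL$ satisfies
\begin{equation}\label{3.3}
\fM_+=\bigvee_{n\ge0}\zeta^n\fL,\qquad \fM_-=\bigvee_{n\le1}\zeta^n\fL,\qquad \fH=\bigvee_{n\in\bbZ}\zeta^n\fL.
\end{equation}
\end{lemma}

\begin{proof}
Put $(\Gamma(z)\xi)(\alpha)=(1+i\alpha)\gamma_\alpha(z)\xi$. For all nonreal $z$,
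\begin{equation}\label{3.4}
(M(z)+i)-\zeta(M(z)-i)=2i(1+i\alpha)^{-1}(I+\alpha M(z)).
\end{equation}
Fix $z\in\bbC_+$, abbreviate $M=M(z)$ and $S=S(z)$, and set
\[
C_+=2i\gamma(z)(M+i)^{-1},\qquad C_-=-2i\gamma(\bar z)(M^*-i)^{-1}.
\]
By \eqref{2.1},
\begin{equation}\label{3.5}
(\Im z)\,C_+^*C_+=I-S^*S,\qquad (\Im z)\,C_-^*C_-=I-SS^*.
\end{equation}
Since $\gamma(z)$ is injective, $S$ is completely nonunitary. By \eqref{3.4} its spectrum meets $\bbT$ at most in $-1$. Hence $S^k\to0$ strongly. Moreover, \eqref{3.4} and its adjoint give
\[
\Gamma(z)\xi=C_+(I-\zeta S)^{-1}\xi,\qquad \zeta\Gamma(\bar z)\xi=C_-(I-\bar\zeta S^*)^{-1}\xi .
\]
These are the boundary values of power series in $\zeta$ and $\bar\zeta$, respectively, whose coefficients are square summable by \eqref{3.5}. Thus
\begin{equation}\label{3.6}
\Gamma(z)\xi=\sum_{k\ge0}\zeta^kC_+S^k\xi\in\fH_0,\qquad \zeta\Gamma(\bar z)\xi\in\fH_1^\perp.
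\end{equation}
For $n\ge0$ we obtain a telescoping sum,
\begin{equation}\label{3.7}
(\Im z)\,(\Gamma(z)\xi,\bar\zeta^{\,n}\Gamma(z)\eta)=\sum_{k\ge0}(S^k\xi,(I-S^*S)S^{k+n}\eta)=(\xi,S(z)^n\eta).
\end{equation}
By \eqref{2.3}, $\Gamma(z)=(\bH-i)(\bH-z)^{-1}\Gamma(i)$. Both sides of \eqref{3.7} are therefore Poisson integrals, and uniqueness of the representing measure yields
\begin{equation}\label{3.8}
\pi(1+\lambda^2)\,d(\Gamma(i)\xi,\bar\zeta^{\,n}\bE(\lambda)\Gamma(i)\eta)=(\xi,S(\lambda)^n\eta)\,d\lambda .
\end{equation}
For bounded Borel functions $\varphi$ define $X(\varphi(\cdot)(\,\cdot-i)^{-1}\xi)=\pi^{1/2}\varphi(\bH)\Gamma(i)\xi$. By \eqref{3.8}, $X$ extends to an isometry satisfying \eqref{3.1} and \eqref{3.2}.

The space $\fL$ is the smallest subspace which reduces $\bH$ and contains $\Gamma(i)\cK$. The same is true with $\Gamma(-i)\cK$ in place of $\Gamma(i)\cK$. So \eqref{3.6} gives $\fL\subseteq\fM_+$ and $\zeta\fL\subseteq\fM_-$. On the other hand, \eqref{3.4} gives
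\[
2i\gamma(z)\xi=\Gamma(z)(M(z)+i)\xi-\zeta\Gamma(z)(M(z)-i)\xi,\qquad z\in\bbC\setminus\bbR.
\]
Hence the constants $\cH$ lie in $\fL\vee\zeta\fL$. These inclusions imply \eqref{3.3}.
\end{proof}

Thus multiplication by $\bar\zeta$ in $\fH$ is the minimal unitary dilation of $\bS$. The case $n=0$ of \eqref{3.8} is the spectral averaging formula, proved for arbitrary bounded $K$ in \cite{LST26}, Theorem~1.7, also with the help of \cite{SF70}. The higher moments determine the scattering theory.

\begin{theorem}\label{t3.3}
Assume Hypothesis~\ref{h3.1} and put $Y_+=X-\zeta X\bS$, $Y_-=\zeta X-X\bS^*$.

\noindent{\rm (i)} The maps $\bD_\pm g\mapsto Y_\pm g$ extend to unitary operators from $\int^\oplus_\bbR\ol{\ran D_\pm(\lambda)}\,d\lambda$ onto $\cE_\pm$ which carry multiplication by $\lambda$ to $H^\pm$. In particular, for a.e.\ $\alpha$ the part of $H_\alpha$ in $\cH_\pm(\alpha)$ is absolutely continuous and has the multiplicity function $d_\pm$ of \eqref{1.4}.

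\noindent{\rm (ii)} In these representations the scattering operator $\Phi_+(\alpha)^*\Phi_-(\alpha)$ is, for a.e.\ $\alpha$, multiplication by the radial limit at $\omega=\zeta(\alpha)$ of
\begin{equation}\label{3.9}
\Theta_\lambda(\omega)=\big({-S(\lambda)^*}+\omega D_+(\lambda)(I-\omega S(\lambda))^{-1}D_-(\lambda)\big)\big|_{\ol{\ran D_-(\lambda)}}.
\end{equation}
\end{theorem}

\begin{proof}
From \eqref{3.2} and its adjoint,
\begin{equation}\label{3.10}
Y_+^*\bar\zeta^{\,n}X=\bD_+^2\bS^n\quad(n\ge0),\qquad Y_+^*\bar\zeta^{\,n}X=0\quad(n<0).
\end{equation}
By \eqref{3.3}, $Y_+g$ lies in $\fM_+$ and is orthogonal to $\zeta\fM_+$, while $Xg-Y_+g\in\zeta\fM_+$. Hence $Y_+=\Pi_+X$. Its range is dense in $\cE_+$ because $\fM_+=\fL\vee\zeta\fM_+$. Also $Y_+^*Y_+=\bD_+^2$ and $Y_+\chi_\Lambda=\bE(\Lambda)Y_+$. This proves (i) for the upper sign. The substitution
\begin{equation}\label{3.11}
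(X,\zeta,\bS,\fM_+)\longrightarrow(\zeta X,\bar\zeta,\bS^*,\fM_-)
\end{equation}
preserves the relations just used and gives the lower sign.

Let $\bS_n=X^*\bar\zeta^{\,n}X$ for $n\in\bbZ$. The $n$th Fourier coefficient of $\Phi_+(\alpha)^*\Phi_-(\alpha)$ as a function of $\zeta$ is determined by
\[
Y_+^*\bar\zeta^{\,n}Y_-=\bS_{n-1}-\bS_n\bS^*-\bS^*\bS_n+\bS^*\bS_{n+1}\bS^*.
\]
This equals $0$ for $n<0$, $-\bD_+\bS^*\bD_-$ for $n=0$, and $\bD_+^2\bS^{n-1}\bD_-^2$ for $n\ge1$. After the identifications in (i), these are the Taylor coefficients of \eqref{3.9}. Fatou's and Fubini's theorems now give (ii).
\end{proof}

Next we measure what is left outside $\cH_\pm(\alpha)$. Let $\bP_\pm$ and $\bP_s$ be the operators of multiplication by $\Phi_\pm(\alpha)\Phi_\pm(\alpha)^*$ and $P_s(\alpha)$ in $\fH$. Let $Q_s(\lambda)$ be the projection in $\cK$ onto the singular subspace of the unitary part of $S(\lambda)$.

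\begin{lemma}\label{l3.4}
Assume Hypothesis~\ref{h3.1}. For all $g\in L^2(\bbR,\cK;d\lambda)$,
\begin{align}
\|(I-\bP_+)Xg\|^2&=\int_\bbR\lim_{n\to\infty}\|S(\lambda)^ng(\lambda)\|^2\,d\lambda,\label{3.12}\\
\|\bP_sXg\|^2&=\int_\bbR\|Q_s(\lambda)g(\lambda)\|^2\,d\lambda.\label{3.13}
\end{align}
Formula \eqref{3.12} also holds with $\bP_-$ and $S(\lambda)^*$ in place of $\bP_+$ and $S(\lambda)$.
\end{lemma}

\begin{proof}
The range of $\bP_+$ is $\bigoplus_{n\in\bbZ}\zeta^n\cE_+$. By \eqref{3.10}, $\Pi_+\bar\zeta^{\,n}Xg$ equals $Y_+\bS^ng$ for $n\ge0$ and vanishes for $n<0$. Hence
\[
\|\bP_+Xg\|^2=\sum_{n\ge0}\|\bD_+\bS^ng\|^2=\|g\|^2-\lim_{n\to\infty}\|\bS^ng\|^2 .
\]
This is \eqref{3.12}. The version for $\bP_-$ follows by \eqref{3.11}.

Let $F_\lambda$ be the operator measure of the contraction $S(\lambda)$. We claim that the two expressions
\begin{equation}\label{3.14}
\rho_g(\Lambda\times B)=\int_{\{\bar\zeta(\alpha)\in B\}}\|E_\alpha(\Lambda)(Xg)(\alpha)\|^2\,d\nu(\alpha)=\int_\Lambda(g(\lambda),F_\lambda(B)g(\lambda))\,d\lambda
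\end{equation}
define the same measure on $\bbR\times\bbT$. Indeed, for $n\ge0$ they assign to the function $\chi_\Lambda(\lambda)\omega^n$ the integrals $(Xg,\bar\zeta^{\,n}X\chi_\Lambda g)$ and $(g,\bS^n\chi_\Lambda g)$, which agree by \eqref{3.2}.

Now consider any finite measure of the form $d\sigma_x(y)\,dx$ in two real variables. Its singular part with respect to area has total mass $\int\|\sigma_{x,s}\|\,dx$, where $\sigma_{x,s}$ is the singular part of $\sigma_x$. To see this, take the measurable set on which $\limsup_{n}n\,\sigma_x([y-n^{-1},y+n^{-1}])=\infty$. Its sections are null sets and carry the measures $\sigma_{x,s}$, so Fubini's theorem applies. We use this fact for both disintegrations in \eqref{3.14}. The two resulting expressions for the singular mass of $\rho_g$ are the two sides of \eqref{3.13}.
\end{proof}

We can now state the principal result.

\begin{theorem}\label{t3.5}
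Assume Hypothesis~\ref{h3.1} and let $\Lambda\subseteq\bbR$ be a Borel set. The following are equivalent.

\noindent{\rm (i)} For every $f\in\cH$, $e^{itH_\alpha}e^{-itH_\beta}P_{ac}(\beta)E_\beta(\Lambda)f$ converges in measure on $\bbR^2$ as $t\to+\infty$.

\noindent{\rm (ii)} $E_\alpha(\Lambda)\cH_+(\alpha)=E_\alpha(\Lambda)\cH_{ac}(H_\alpha)$ for a.e.\ $\alpha$.

\noindent{\rm (iii)} For a.e.\ $\lambda\in\Lambda$, $S(\lambda)$ is the orthogonal sum of a unitary operator with singular spectrum and a contraction whose powers tend strongly to zero. Either summand may be absent.

\noindent In this case, for $\alpha,\beta$ outside a null set, $W_+(\alpha,\beta)$ is a unitary equivalence between the absolutely continuous parts of $H_\beta$ and $H_\alpha$ in $\Lambda$. The same statements hold for $t\to-\infty$, with $\cH_-$, $W_-$, and $S(\lambda)^*$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t3.3}, $\cH_+(\alpha)\subseteq\cH_{ac}(H_\alpha)$ a.e. Theorem~\ref{t2.3}\,(ii), applied for $f$ in a countable dense set, then shows that (i) and (ii) are equivalent. The same inclusion shows that $\mathbf R=I-\bP_s-\bP_+$ is an orthogonal projection, and (ii) says that $\mathbf R\bE(\Lambda)=0$. This operator commutes with $\zeta$. By \eqref{3.3} it therefore vanishes if and only if it vanishes on $\fL$. Subtracting \eqref{3.13} from \eqref{3.12} gives
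\[
\|\mathbf R\bE(\Lambda)Xg\|^2=\int_\Lambda\lim_{n\to\infty}\|S(\lambda)^n(I-Q_s(\lambda))g(\lambda)\|^2\,d\lambda .
\]
As $\cK$ is separable, the right-hand side is zero for all $g$ if and only if (iii) holds. The assertion about $W_+$ follows from Theorem~\ref{t2.3}\,(i). The proof for $t\to-\infty$ is the same.
\end{proof}

\begin{remark}\label{r3.6}
Condition (iii) is in particular necessary for the existence of the ordinary wave operators for almost all pairs $(H_\alpha,H_\beta)$. It holds, for both time directions, whenever the spectrum of $S(\lambda)$ meets $\bbT$ in a null set. This is so if $M(\lambda+i\eps)$ converges in norm to a compact operator, since then $I+S(\lambda)$ is compact. That case includes the trace class theory and the usual applications of the smooth theory (cf.\ \cite{Ya92}). Under their own hypotheses these theories of course give more, namely strong limits at every coupling.
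\end{remark}

Identity \eqref{3.14} also determines the spectral types.

\begin{theorem}\label{t3.7}
Assume Hypothesis~\ref{h3.1} and let $\Lambda\subseteq\bbR$ be a Borel set.

\noindent{\rm (i)} $H_\alpha$ is purely absolutely continuous in $\Lambda$ for a.e.\ $\alpha$ if and only if $Q_s(\lambda)=0$ for a.e.\ $\lambda\in\Lambda$.

\noindent{\rm (ii)} $H_\alpha$ is purely singular in $\Lambda$ for a.e.\ $\alpha$ if and only if $S(\lambda)$ is unitary with singular spectrum for a.e.\ $\lambda\in\Lambda$.

\noindent{\rm (iii)} In case {\rm (P)}, $H_\alpha$ is pure point in $\Lambda$ for a.e.\ $\alpha$ if and only if
\begin{equation}\label{3.15}
\bigvee_{\alpha\in\bbR}K^*\ker(H_\alpha-\lambda)=\cK\ \text{ for a.e. }\lambda\in\Lambda .
\end{equation}
\end{theorem}

\begin{proof}
Parts (i) and (ii) follow from \eqref{3.13} and \eqref{3.3} as in the previous proof.

For (iii), let $G$ be the set of $(\lambda,\alpha)$ such that $S(\lambda)$ exists and $E_\alpha(\{\lambda\})\ne0$. It is a Borel set, since $E_\alpha(\{\lambda\})$ is the strong limit of $-i\eps(H_\alpha-\lambda-i\eps)^{-1}$. Let $(\lambda,\alpha)\in G$ and $H_\alpha\psi=\lambda\psi$, $\psi\ne0$. Then $K^*\psi\neq0$ by Hypothesis~\ref{h3.1}. For $z=\lambda+i\eps$ one has $(I+\alpha M(z))K^*\psi=-i\eps\gamma(\bar z)^*\psi$. By \eqref{3.4} and \eqref{3.5} this implies
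\[
\|(I-\zeta(\alpha)S(z))K^*\psi\|\le\eps^{1/2}\|\psi\|.
\]
So $\bar\zeta(\alpha)$ is an eigenvalue of $S(\lambda)$, and $F_\lambda(\{\bar\zeta(\alpha)\})$, the orthogonal projection onto its eigenspace, is nonzero. In particular, all sections of $G$ in either direction are countable.

Let $m_1$ be the measure on $G$ obtained by counting in $\lambda$ and integrating with respect to $d\alpha$. Let $m_2$ be obtained by counting in $\alpha$ and integrating with respect to $d\lambda$. Both are $\sigma$-finite, because a Borel set with countable sections is a countable union of Borel graphs (the Lusin--Novikov theorem). Take $g=(\,\cdot-i)^{-1}\xi$ in \eqref{3.14}, identify $\alpha$ with $\bar\zeta(\alpha)$, and restrict to $G$. This gives
\[
(\xi,K^*E_\alpha(\{\lambda\})K\xi)\,dm_1=(\xi,F_\lambda(\{\bar\zeta(\alpha)\})\xi)\,dm_2,\qquad\xi\in\cK.
\]
Both operators are nonzero at every point of $G$. Hence $m_1$ and $m_2$ are equivalent, and $m_2$-a.e.\ the operators are positive multiples of each other. Thus, for a.e.\ $\lambda$ and every $\alpha$ with $(\lambda,\alpha)\in G$, the projection $F_\lambda(\{\bar\zeta(\alpha)\})$ has range $\ol{K^*\ker(H_\alpha-\lambda)}$.

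Therefore \eqref{3.15} holds if and only if all these measures $\rho_g$, restricted to $\Lambda\times\bbT$, are carried by $G$. By \eqref{2.3}, $K\cK$ is generating for every $H_\alpha$. The first expression in \eqref{3.14} then shows that this happens if and only if $H_\alpha$ is pure point in $\Lambda$ for a.e.\ $\alpha$.
\end{proof}

For $\dim\cK=1$, part (iii) is the criterion of Simon and Wolff \cite{SW86}. Sufficient conditions in infinite rank were given by Howland \cite{Ho87}. Characteristic functions were first identified with scattering matrices by Adamyan and Arov \cite{AA70}, and Naboko \cite{Na81} built a scattering theory on the model of a dissipative operator with characteristic function \eqref{1.2}. In those works the dilation acts in the energy variable. In Lemma~\ref{l3.2} it acts in the coupling.

\section{On Cook's Criterion in Quadratic Form}\label{s4}

Throughout this section we are in case (P) of Hypothesis~\ref{h2.1}. Hypothesis~\ref{h3.1} is not needed. We consider $t\to+\infty$, the other direction being analogous. For $a\in L^2((0,\infty),\cK)$ put
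\begin{equation}\label{4.1}
(T_ta)(\alpha)=\int_0^te^{isH_\alpha}Ka(s)\,ds .
\end{equation}
This transform obeys the same basic estimates as a truncated Fourier integral.

\begin{lemma}\label{l4.1}
For all $t,\tau,R>0$,
\begin{align}
\int_\bbR\|(T_ta)(\alpha)\|^2\,d\alpha&\le2\pi\|a\|^2,\label{4.2}\\
\int_{-R}^R\sup_{0\le t\le\tau}\|(T_ta)(\alpha)\|^2\,d\alpha&\le4\big(1+\log^+(R\tau\|K\|^2)\big)\|a\|^2.\label{4.3}
\end{align}
\end{lemma}

\begin{proof}
Regard $T_t$ as an operator into $L^2((-R,R),\cH;d\alpha)$. By Duhamel's formula $T_tT_t^*$ has the kernel
\[
k_t(\alpha,\beta)=\int_0^te^{isH_\alpha}KK^*e^{-isH_\beta}\,ds=\frac{e^{itH_\alpha}e^{-itH_\beta}-I}{i(\alpha-\beta)}.
\]
Thus $T_tT_t^*$ is the difference of two operators, each unitarily equivalent to the principal value integral with kernel $1/(i(\alpha-\beta))$ on $(-R,R)$. The latter has norm at most $\pi$. Letting $R\to\infty$ proves \eqref{4.2}.

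For \eqref{4.3} it suffices to bound the operator $Ta=(T_{t(\alpha)}a)(\alpha)$, uniformly over measurable functions $t(\cdot)$ with values in $[0,\tau]$. The kernel of $TT^*$ is $k_{\min(t(\alpha),t(\beta))}(\alpha,\beta)$, whose norm is at most $\min(\tau\|K\|^2,2|\alpha-\beta|^{-1})$. Integrate this bound over $|\alpha-\beta|\le2R$ and apply Young's inequality.
\end{proof}

The second half of this proof is the argument of Kolmogorov, Seliverstov, and Plessner for Fourier series (\cite{Zy59}, Ch.~XIII).

\begin{theorem}\label{t4.2}
Let $L\in\cB(\cK)$, $f\in\cH$, and $u(t)=e^{-it(H_0+KLK^*)}f$.

\noindent{\rm (i)} If $\int_0^\infty\|K^*u(t)\|^2\,dt<\infty$, then $e^{itH_\alpha}u(t)$ converges in $\fH$, as $t\to\infty$, to an element of $\cE_+$.

\noindent{\rm (ii)} If $\int_0^\infty\|K^*u(t)\|^2\log(2+t)\,dt<\infty$, then $e^{itH_\alpha}u(t)$ converges in $\cH$ for a.e.\ $\alpha$.
\end{theorem}

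\begin{proof}
With $a=K^*u$, Duhamel's formula reads
\[
e^{itH_\alpha}u(t)=f+i\alpha(T_ta)(\alpha)-i(T_tLa)(\alpha).
\]
Apply \eqref{4.2} to the tails of $a$ and $La$. This gives convergence in $\fH$, and the limit lies in $\cE_+$ by Theorem~\ref{t2.4}.

For (ii), let $t_k=\exp(2^k)$ and $a_k=\chi_{[t_k,t_{k+1})}a$, so that $\sum_k2^k\|a_k\|^2<\infty$. Then $\sum_k\|a_k\|<\infty$, and \eqref{4.2} shows that $T_{t_k}a$ converges a.e.\ as $k\to\infty$. By \eqref{4.3},
\[
\sum_k\int_{-R}^R\sup_{t_k\le t\le t_{k+1}}\|T_ta-T_{t_k}a\|^2\,d\alpha\le C_R\sum_k2^k\|a_k\|^2<\infty .
\]
So the suprema tend to zero a.e., and $T_ta$ converges a.e. The same argument applies to $La$.
\end{proof}

Let $\cD$ be the closure of the set of $f$ satisfying \eqref{1.5}. Let $\cD_{\log}$ be defined in the same way with the weight $\log(2+t)$. Both spaces reduce $H_0$.

\begin{corollary}\label{c4.3}
Let $L=L^*\in\cB(\cK)$ and $H_{L,\alpha}=H_0+K(L+\alpha)K^*$.

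\noindent{\rm (i)} For $f\in\cD$, $e^{itH_{L,\alpha}}e^{-itH_0}f$ converges in measure as $t\to\infty$. For a.e.\ $\alpha$, the part of $H_0$ in $\cD$ is unitarily equivalent to a part of $H_{L,\alpha}$.

\noindent{\rm (ii)} For a.e.\ $\alpha$, $e^{itH_{L,\alpha}}e^{-itH_0}$ converges strongly on $\cD_{\log}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t4.2} with $(H_0+KLK^*,-L)$ in place of $(H_0,L)$, for $f$ in a countable dense set. The limit in (i) is an isometry from $\cD$ into $\cE_+$ which intertwines $H_0$ and $H^+$. Compose it with $\Phi_+(\alpha)$.
\end{proof}

In terms of the Herglotz operator, only the imaginary part has to be controlled.

\begin{corollary}\label{c4.4}
Suppose $\liminf_{\eps\downarrow0}\|\Im M(\lambda+i\eps)\|<\infty$ for a.e.\ $\lambda$. Then $\cH_{ac}(H_0)\subseteq\cD$. Hence, for every $L=L^*\in\cB(\cK)$ and a.e.\ $\alpha$, the absolutely continuous part of $H_0$ is unitarily equivalent to a part of $H_{L,\alpha}$.
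\end{corollary}

\begin{proof}
Let $\Lambda$ be a bounded Borel set on which the lower limit is at most $N$. Put $f=E_0(\Lambda)P_{ac}(0)K\xi$ and let $\{e_n\}$ be an orthonormal basis of $\cK$. Then $(e_n,K^*e^{-itH_0}f)=\int_\Lambda e^{-it\lambda}\varphi_n(\lambda)\,d\lambda$, where $\varphi_n(\lambda)=\pi^{-1}\lim_{\eps\downarrow0}(e_n,\Im M(\lambda+i\eps)\xi)$. By Fatou's lemma, $\sum_n|\varphi_n|^2\le N^2\|\xi\|^2$ a.e.\ on $\Lambda$. Plancherel's theorem gives \eqref{1.5}. A vector $h\in\cH_{ac}(H_0)$ orthogonal to all such $f$ satisfies $K^*e^{-itH_0}h=0$ for all $t$, so it lies in $\cD$ as well.
\end{proof}

\begin{remark}\label{r4.5}
Theorem~\ref{t4.2}\,(i) produces all scattering states. For $L=-iI$ one has $2\int_0^\infty\|K^*u\|^2\,dt\le\|f\|^2$, so its hypothesis holds for every $f$. By Poisson's formula $u(t)=\Pi e^{-it\bH}f$ for $t\ge0$, so the limit is $\Pi_+f$. The time translates of these limits are dense in $\cE_+$, since every $r\in\cE_+$ is the limit of $\Pi_+\Pi(s)r=e^{is\bH}\Pi_+(\Pi e^{-is\bH}r)$ as $s\to\infty$. In particular, $\cE_+=\{0\}$ if and only if the semigroup $e^{-it(H_0-iKK^*)}$ tends strongly to zero.
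\end{remark}

We now show that the logarithm is optimal, and that convergence in measure cannot be replaced by convergence a.e.\ in Theorem~\ref{t2.3}\,(ii) or Theorem~\ref{t4.2}\,(i).

\begin{theorem}\label{t4.6}
Let $w:[0,\infty)\to[1,\infty)$ be nondecreasing, with $w(t)=o(\log t)$ as $t\to\infty$. There exist an absolutely continuous operator $H_0$, an orthogonal projection $K$, and a vector $f_0$ with the following properties.

\noindent{\rm (i)} $\int_\bbR\|Ke^{-itH_0}f\|^2w(|t|)\,dt<\infty$ for a dense set of $f$ which contains $f_0$.

\noindent{\rm (ii)} Whenever $\alpha\ne\beta$, $(f_0,e^{itH_\alpha}e^{-itH_\beta}f_0)$ has no limit as $t\to\infty$.

\noindent{\rm (iii)} $f_0\in\cH_+(\beta)$ for a.e.\ $\beta$.
\end{theorem}

\begin{proof}
Choose increasing integers $N_k\ge8k^2$, $k\ge1$, with $N_1$ large, such that
\begin{equation}\label{4.4}
\sum_{k\ge1}k\,w(N_k^3)\,\eps_k^2<\infty,\qquad\text{where }\eps_k^2=1/\log N_k .
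\end{equation}
List the pairs $(k,j)$ with $j\in\bbZ$ and $N_k/k\le|j|\le kN_k$ in lexicographic order. Below, $(k,j)$ denotes the $n$th pair, $n\ge1$. Put $x_1=0$, $x_{n+1}=x_n+N_k+1$, and $I_n=[x_n,x_n+N_k]$. Then $x_{n+1}\le4k^2N_k^2\le N_k^3/2$.

Let $\cH=L^2(\bbR,\ell^2)$, where $\ell^2$ has the basis $e_0,e_1,\dots$. For $x\in I_n$ let $K(x)$ and $Q(x)$ act on the span of $e_0,e_n$ as
\[
K(x)=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad Q(x)=\frac1{N_k}\begin{pmatrix}0&\eps_k\\ \eps_k&-j\end{pmatrix},
\]
and as zero on the other basis vectors. Outside the intervals $I_n$ both are zero. Let $U_\alpha(x)$ be the unitary solution of $U'=-i(Q+\alpha K)U$ with $U(0)=I$. Define
\[
H_\alpha=-i\frac{d}{dx}+Q+\alpha K=U_\alpha\Big({-i\frac d{dx}}\Big)U_\alpha^*,\qquad f_0=\chi_{(-1,0)}e_0 .
\]

As $x$ crosses $I_n$, the operator $U_\alpha(x)$ is multiplied on the left by
\[
\exp\bigg({-is}\begin{pmatrix}0&\eps_k\\ \eps_k&y\end{pmatrix}\bigg),\qquad 0\le s\le1,\quad y=y_n(\alpha)=N_k\alpha-j,
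\]
acting on the span of $e_0,e_n$. The off-diagonal entries of this matrix have modulus $\eps_k|\sin s\mu|/\mu$, where $\mu^2=\eps_k^2+y^2/4$. This is at most $\eps_k\min(1,2/|y|)$. Let $(p_n(\alpha),q_n(\alpha))$ be the first row at $s=1$. Then
\begin{equation}\label{4.5}
p_n(\alpha)=\exp\bigg(\frac{i\eps_k^2y}{1+y^2}+O\Big(\frac{\eps_k^2}{1+y^2}\Big)\bigg)
\end{equation}
with an absolute constant. Indeed, for $|y|\le1$ one has $|p_n-1|\le\eps_k^2$. For $|y|>1$ the Hermitian matrix in the exponent has the eigenvalue $-\eps_k^2/y+O(\eps_k^4|y|^{-3})$, and the projection of $e_0$ onto its eigenvector has squared norm $1-O(\eps_k^2y^{-2})$.

The errors in \eqref{4.5} are summable over $n$, and so is $|q_n|^2$, because $\sum_k\eps_k^2<\infty$. Consequently
\begin{equation}\label{4.6}
A_m(\alpha):=\prod_{n\le m}p_n(\alpha)=c_m(\alpha)e^{i\theta_m(\alpha)},\qquad\theta_m(\alpha)=\sum_{n\le m}\frac{\eps_k^2y_n(\alpha)}{1+y_n(\alpha)^2},
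\end{equation}
where $c_m(\alpha)$ has a nonzero limit. Each $e_n$ with $n\ge1$ is affected only on $I_n$. Therefore
\begin{equation}\label{4.7}
U_\alpha(x_{m+1})e_0=A_m(\alpha)e_0+\sum_{1\le n\le m}b_n(\alpha)e_n,\qquad\sum_n|b_n(\alpha)|^2\le1,
\end{equation}
with $b_n(\alpha)$ independent of $m$.

(i) The vectors $f=\varphi\,U_0e_l$, with $\varphi$ bounded and compactly supported, span a dense set, and $(e^{-itH_0}f)(x)=\varphi(x-t)U_0(x)e_l$. For $n>l$ the vector $U_0(x_n)e_l$ has no $e_n$-component. Hence $\|K(x)U_0(x)e_l\|\le2\eps_k/|j|$ on $I_n$. For large $k$, the intervals with first index $k$ thus contribute at most
\[
C\,w(N_k^3)\,N_k\sum_{|j|\ge N_k/k}\eps_k^2j^{-2}\le C'k\,w(N_k^3)\,\eps_k^2
\]
to the integral in (i). This is summable by \eqref{4.4}.

(ii) By symmetry we may assume $\alpha\neq0$. At $t=x_{m+1}$,
\begin{equation}\label{4.8}
e^{itH_\alpha}e^{-itH_\beta}f_0=\chi_{(-1,0)}U_\alpha(x_{m+1})^*U_\beta(x_{m+1})e_0 .
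\end{equation}
By \eqref{4.7}, the scalar product of $f_0$ with this vector is $\ol{A_m(\alpha)}A_m(\beta)$ plus a convergent sequence. The increments of $\theta_m$ tend to zero. So if the limit in (ii) existed, $\theta_m(\alpha)-\theta_m(\beta)$ would converge.

For large $k$, the integers $j$ with $1\le N_k\alpha-j\le N_k^{1/2}$ correspond to consecutive values of $n$. They contribute $\eps_k^2(\frac12\log N_k+O(1))=\frac12+o(1)$ to $\theta_m(\alpha)$. For these $j$ one has $|y_n(\beta)|\ge N_k|\alpha-\beta|/2$, so they contribute $o(1)$ to $\theta_m(\beta)$. Hence the difference is not a Cauchy sequence.

(iii) The sequence $\theta_m(0)$ converges, as $\sum_k\eps_k^2\log(2k)<\infty$. So $A_m(0)$ has a nonzero limit. By Theorem~\ref{t4.2}\,(i) and \eqref{4.8} with $\beta=0$, the functions $A_m$ converge in measure, and hence a.e.\ along a subsequence.

Along this subsequence $U_\beta(x_{m+1})e_0$ converges for a.e.\ $\beta$, by \eqref{4.7}. Moreover, $U_\alpha(x_{m+1})^*$ converges strongly for a.e.\ $\alpha$. Indeed, it is eventually constant on each $e_n$ with $n\ge1$. The coordinates of $U_\alpha(x_{m+1})^*e_0$ are the conjugates of $A_m$ and of $q_nA_m/A_n$, $1\le n\le m$, and the latter are dominated by the square summable sequence $|q_n|$. Thus \eqref{4.8} converges a.e.\ along the subsequence, and Theorem~\ref{t2.3}\,(ii) gives (iii).
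\end{proof}

The logarithmic phase in \eqref{4.6} comes from sweeping a resonance across a range of frequencies. This device is taken from the counterexample of Muscalu, Tao, and Thiele \cite{MTT03} for multilinear operators in one-dimensional scattering.

\section{Applications and Examples}\label{s5}

We begin with Schr\"odinger operators whose potentials need not tend to zero.

\begin{theorem}\label{t5.1}
Let $0\le v\in L^\infty(\bbR^d)$ and let $q$ be real-valued and measurable, with $|q|\le Cv$. Suppose
\begin{equation}\label{5.1}
\int_{\bbR^d}v(x)(1+|x|)^{1-d}\,dx<\infty .
\end{equation}
Then the wave operators for the pair $(-\Delta+q+\alpha v,-\Delta)$ exist in measure, and for a.e.\ $\alpha$ a part of $-\Delta+q+\alpha v$ is unitarily equivalent to $-\Delta$. If \eqref{5.1} holds with the additional factor $\log(2+|x|)$, both wave operators exist as strong limits for a.e.\ $\alpha$.
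\end{theorem}

\begin{proof}
Let $\hat f\in C_0^\infty(\bbR^d\setminus\{0\})$. By stationary phase (\cite{RS79}, Sect.~XI.3) there is a $c>1$ such that $|e^{it\Delta}f(x)|\le C(1+|t|)^{-d/2}$ for $|t|/c\le|x|\le c|t|$, and $|e^{it\Delta}f(x)|\le C_N(1+|x|+|t|)^{-N}$ elsewhere, for every $N$. Hence, for $m=0,1$,
\[
\int_\bbR|e^{it\Delta}f(x)|^2\log^m(2+|t|)\,dt\le C(1+|x|)^{1-d}\log^m(2+|x|).
\]
Apply Corollary~\ref{c4.3} with $K=v^{1/2}$ and $L=q/v$, where $L=0$ on $\{v=0\}$.
\end{proof}

For instance, let $v$ be the indicator function of a union of disjoint unit balls, with about $r^\kappa$ centers spread evenly over each shell $r\le|x|\le2r$. Cook's integrand is then of order $t^{(\kappa-d)/2}$, so his method requires $\kappa<d-2$. Theorem~\ref{t5.1} applies for all $\kappa<d-1$. Under the weighted $L^1$ condition \eqref{5.1} it was known that the absolutely continuous spectrum contains $[0,\infty)$, for nonnegative potentials, and at almost every coupling for potentials of either sign; see the survey \cite{De12}. Those results concern the spectrum as a set and do not produce wave operators.

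When the coupling is a conserved quantity of a larger system, convergence in measure becomes ordinary strong convergence.

\begin{corollary}\label{c5.2}
If $0\le v\in L^\infty(\bbR^d)$ satisfies \eqref{5.1}, then the wave operators for the pair $(-\Delta_x-(1+v(x))\partial_y^2,\,-\Delta_x-\partial_y^2)$ in $L^2(\bbR^{d+1})$ exist as strong limits.
\end{corollary}

\begin{proof}
After a Fourier transform in $y$ we must show that $e^{it(-\Delta+k^2v)}e^{it\Delta}f$ converges in $L^2(|g(k)|^2dk)$, for $f\in L^2(\bbR^d)$ and $g\in L^2(\bbR)$. The image of $|g(k)|^2dk$ under $k\mapsto k^2$ is absolutely continuous with respect to $\nu$. So the claim follows from Theorem~\ref{t5.1} by dominated convergence.
\end{proof}

The next example shows that every type of contraction occurs in Section~\ref{s3}.

\begin{example}\label{e5.3}
Let $T$ be any contraction in $\cK$. Put $S(z)=e^{iz}(z-i)(z+i)^{-1}T$ and $M=i(I+S)(I-S)^{-1}$. Then $M$ is a Herglotz operator, $M(i)=iI$, and $M(iy)\to iI$ in norm as $y\to\infty$. Hence the Herglotz representation of $M$ has no constant or linear term, and its measure $\Omega$ satisfies $\int(1+\lambda^2)^{-1}d\Omega=I$ and $\int d(\xi,\Omega\xi)=\infty$ for $\xi\ne0$. By \cite{GKMT01}, Theorem~4.10\,(i), every such $M$ arises in case (E), and we may arrange Hypothesis~\ref{h3.1}. Each $S(\lambda)$ is a unimodular multiple of $T$.

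If $T$ is the backward shift, then for a.e.\ $\alpha$ the operator $H_\alpha$ is purely absolutely continuous, $\cH_+(\alpha)=\cH$, and $\cH_-(\alpha)=\{0\}$. If $T$ is the bilateral shift, $H_\alpha$ is again purely absolutely continuous for a.e.\ $\alpha$, but $\cH_\pm(\alpha)=\{0\}$.
\end{example}

The absolutely continuous spectrum common to almost all $H_\alpha$ may be absent at an exceptional coupling.

\begin{example}\label{e5.4}
Let $(Af)(x)=f(x+1)+f(x-1)$ in $\ell^2(\bbZ)$. For $n\ge0$ let $\varphi_n(x)=\varphi(\log_2(1+|x|)-n)$, where $\varphi(s)=\chi_{[-1,1]}(s)\cos(\pi s/2)$. Then
\[
\sum_n\varphi_n(x)^2=1,\qquad \delta(x):=\sum_n|\varphi_n(x+1)-\varphi_n(x)|^2=O(x^{-2}).
\]
Let $B_n\subset\bbZ$ be a finite interval containing the support of $\varphi_n$ and its neighbors. Let $H_0$ be the orthogonal sum of the compressions of $A$ to the spaces $\ell^2(B_n)$. It has pure point spectrum. The map $Jf=(\varphi_nf)_{n\ge0}$ is an isometry, and we take $K=I-JJ^*$.

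The operator $R=H_0J-JA$ is Hilbert--Schmidt, with squared norm $2\sum_x\delta(x)$. The operator $J^*R$ is trace class, its only nonzero entries being $-\delta(x)/2$ at $(x,x+1)$ and $(x+1,x)$. By the Kato--Rosenblum theorem, the absolutely continuous part of $A'=J^*H_0J=A+J^*R$ is unitarily equivalent to $A$. Since $H_\alpha J-JA'=KR$,
\[
e^{itH_\alpha}Je^{-itA'}f=Jf+i(T_ta)(\alpha),\qquad a(s)=Re^{-isA'}f .
\]
As $R$ is Hilbert--Schmidt, $a$ is square integrable for a dense set of $f\in\cH_{ac}(A')$ (\cite{RS79}, Sect.~XI.3). By \eqref{4.2} and the proof of Corollary~\ref{c4.3}, $H_\alpha$ contains a copy of $A$ for a.e.\ $\alpha$, although $H_0$ is pure point.
\end{example}

Finally, the direction of the family has to be sign-definite.

\begin{example}\label{e5.5}
In $L^2(\bbR,\bbC^2)$ let $H_0=-id/dx$, $c(x)=(1+|x|)^{-1}$, and
\[
K=\begin{pmatrix}c&0\\0&1\end{pmatrix},\qquad L=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad f=\begin{pmatrix}\chi_{(0,1)}\\0\end{pmatrix}.
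\]
Then $\|K^*e^{-itH_0}f\|=O(1/t)$, so $f\in\cD_{\log}$. However,
\[
\big(e^{it(H_0+\beta KLK^*)}e^{-itH_0}f\big)(x)=\exp\Big(i\beta L\int_x^{x+t}c(s)\,ds\Big)f(x).
\]
This converges for no $\beta\ne0$. Nor does it converge in measure with respect to $\beta$, since it has constant norm and tends weakly to zero in $\fH$. Thus the lines $L+\alpha I$ in Corollary~\ref{c4.3} cannot be replaced by the line $\beta L$.
\end{example}

\end{document}
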